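# One commutator classifies AV-Courant algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li-Bland proved that $AV$-Courant algebroids are classified by the Lie algebroid cohomology $H^3(A,V)$, extending Ševera's classification of exact Courant algebroids. We give a short, complete proof from a multilinear algebra lemma and one two-line commutator identity. One substitution in this identity shows that the Jacobi identity is equivalent to $dH=0$. A second substitution determines all isomorphisms.

## 1. The theorem

Let $A\to M$ be a Lie algebroid. Let $V$ be an $A$-module, that is, a vector bundle with a flat $A$-connection $\mathcal L$. The anchor and the ranks are arbitrary. Write $\Omega^k=\Gamma(V\otimes\wedge^kA^*)$ for the alternating $C^\infty(M)$-multilinear maps $\Gamma(A)^k\to\Gamma(V)$.

We use only the Cartan relations

$$
[\mathcal L_X,\iota_Y]=\iota_{[X,Y]},\qquad \mathcal L_X=d\iota_X+\iota_Xd, \tag{C1}
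$$

$$
[\mathcal L_X,\mathcal L_Y]=\mathcal L_{[X,Y]},\qquad [\mathcal L_X,d]=0,\qquad d^2=0. \tag{C2}
$$

The relations (C1) are the usual inductive definitions of $\mathcal L_X$ and $d$ on forms. The appendix recalls why they imply (C2). The cohomology of $(\Omega^\bullet,d)$ is $H^\bullet(A,V)$.

**Definition** ([LB]). An *$AV$-Courant algebroid* is an exact sequence of vector bundles

$$
0\to V\otimes A^*\xrightarrow{\,j\,}E\xrightarrow{\,\pi\,}A\to0,
$$

with a symmetric $V$-valued bilinear form on $E$ satisfying $\langle e,j\xi\rangle=\iota_{\pi e}\xi$, and an $\mathbb R$-bilinear bracket on $\Gamma(E)$ satisfying

- **(AV1)** $[\![e,[\![f,g]\!]]\!]=[\![[\![e,f]\!],g]\!]+[\![f,[\![e,g]\!]]\!]$,
- **(AV2)** $\pi[\![e,f]\!]=[\pi e,\pi f]$,
- **(AV3)** $[\![e,e]\!]=\tfrac12\, j\,d\langle e,e\rangle$,
- **(AV4)** $\mathcal L_{\pi e}\langle f,g\rangle=\langle[\![e,f]\!],g\rangle+\langle f,[\![e,g]\!]\rangle$.

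As usual for extensions, an *isomorphism* is a bundle isomorphism over $\mathrm{id}_M$ that preserves $j$, $\pi$, the pairing and the bracket.

For any $H\in\Omega^3$, let $E_H$ be $A\oplus(V\otimes A^*)$ with the obvious $j$ and $\pi$, and with

$$
\langle X+\xi,Y+\eta\rangle=\iota_X\eta+\iota_Y\xi, \tag{1}
$$

$$
[\![X+\xi,Y+\eta]\!]=[X,Y]+\mathcal L_X\eta-\iota_Y(d\xi+\iota_XH). \tag{2}
$$

The signs agree with [LB].

**Theorem** (Li-Bland [LB, Theorem 1]). *The map $[H]\mapsto[E_H]$ is a bijection from $H^3(A,V)$ to the isomorphism classes of $AV$-Courant algebroids. More precisely:*

**(a)** *Every $E_H$ satisfies (AV2)–(AV4), and every structure as above satisfying (AV2)–(AV4) is isomorphic to some $E_H$.*

**(b)** *$E_H$ satisfies (AV1) if and only if $dH=0$.*

**(c)** *The isomorphisms $E_H\to E_{H'}$ are exactly the maps $X+\xi\mapsto X+\xi-\iota_X\beta$, where $\beta\in\Omega^2$ and $H'=H-d\beta$.*

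## 2. Earlier proofs and what is new

**The direct proof.** The case $A=TM$, $V=M\times\mathbb R$ is due to Ševera [S, Letter 1]; see also [R, §3.8], [BC] and [GS, Chapter 2]. Li-Bland carries the standard argument over to general $(A,V)$ in five lemmas. Three of them compute the bracket on the different types of arguments. The fourth obtains $dH=0$ by expanding a Jacobiator and comparing it with an eight-term operator identity. The fifth computes the effect of changing the splitting. The converse, that $E_H$ satisfies the axioms when $dH=0$, is a further calculation left to the reader. Baraglia [B, §2.3] follows the same plan for $A=TM$ and $V$ a line bundle.

**The symmetry argument.** Ševera regards $[\![e,\cdot]\!]$ as an infinitesimal symmetry, and deduces $dH=0$ from the change-of-splitting formula. For existence he suggests either direct verification or writing $H$ locally as an exact form and gluing. The second option is unavailable for general $A$. For example, the volume form of the abelian Lie algebra $\mathbb R^3$, viewed as a Lie algebroid over a point, is closed but not locally exact.

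Two later accounts are close to ours. Hitchin [H, §1.2] proves the Jacobi identity for $H=0$ by a commutator in the semidirect product of vector fields and closed 2-forms. He proves the change-of-splitting formula separately. Bursztyn, Cavalcanti and Gualtieri [BCG, §2] take the classification as known and write $[\![e,\cdot]\!]$ as a triangular matrix. By differentiating automorphisms, they show that derivations are the pairs $(X,\beta)$ with $\mathcal L_XH=d\beta$.

**Derived brackets.** For $TM$, the twisted bracket is a double graded commutator with $d+H\wedge$ acting on forms [K, §5.2]. This gives the axioms, and conjugation by $e^{\beta}$ gives the change-of-splitting formula [G, §2]. With coefficients, this route needs a larger module on which the sections act faithfully; see [B, §2.4] for line bundles. One must identify the double commutator with (2), and still show separately that an arbitrary bracket has the form (2).

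**What is new.** The contribution is the proof. The operator viewpoint and the expression $d\beta-\mathcal L_XH$ come from [S], [H] and [BCG]. We reverse the order of [BCG]: we first compute the failure of $(X,\beta)$ to be a derivation, for *arbitrary* $X$, $\beta$ and $H$, and then read off the classification. This is identity $(\star)$ below. I have not found this deduction in the literature. It gives the following savings.

| Task | Direct proof [LB] | Here |
|---|---|---|
| (AV2)–(AV4) force (2) | three lemmas, by type of argument | Step 2, with no cases |
| (2) satisfies (AV2)–(AV4) | separate check, omitted | the same step |
| (AV1) implies $dH=0$ | Jacobiator expansion and an eight-term identity | put $\beta=d\xi+\iota_XH$ in $(\star)$ |
| $dH=0$ implies (AV1) | separate check, omitted | the same substitution |
| $H$ changes by $d\beta$ | another bracket expansion | put $X=0$ in $(\star)$ |

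Compared with the symmetry argument, the proof needs no flows, local primitives, gluing or prior treatment of $H=0$. Compared with derived brackets, it needs no auxiliary module, wedge product or graded Jacobi identity.

## 3. Proof of the theorem

### Step 1. Linear algebra

Given $E$, choose a bundle splitting $\lambda:A\to E$ of $\pi$. Define $q:A\to V\otimes A^*$ by $\iota_Yq(X)=\langle\lambda X,\lambda Y\rangle$, and put $\sigma=\lambda-\frac12jq$. The image of $j$ is isotropic, so

$$
\langle\sigma X,\sigma Y\rangle=\langle\lambda X,\lambda Y\rangle-\tfrac12\iota_Xq(Y)-\tfrac12\iota_Yq(X)=0.
$$

Using $\sigma\oplus j$, we may therefore assume that $E=A\oplus(V\otimes A^*)$ with the pairing (1). From now on, $e=X+\xi$ and $f=Y+\eta$ denote sections of this bundle.

**Lemma.** *Let $k\ge1$, and let $T:\Gamma(E)\to\Omega^k$ be additive. Then $\iota_XT(e)=0$ for all $e$ if and only if there is $\theta\in\Omega^{k+1}$ with $T(e)=\iota_X\theta$ for all $e$. The form $\theta$ is unique.*

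*Proof.* Polarizing $\iota_XT(e)=0$ gives $\iota_YT(e)=-\iota_XT(f)$. Taking $X=0$ shows that $T(\xi)=0$. Put

$$
\theta(X,Y_1,\dots,Y_k)=T(X)(Y_1,\dots,Y_k).
$$

This changes sign when any two adjacent arguments are exchanged. It is $C^\infty(M)$-linear in the last argument, hence in all of them. The converse and uniqueness are immediate. ∎

For $X\in\Gamma(A)$ and $\beta\in\Omega^2$, define an operator on $\Gamma(E)$ by

$$
S(X,\beta)(Y+\eta)=[X,Y]+\mathcal L_X\eta-\iota_Y\beta.
$$

It is additive in the pair $(X,\beta)$. Also $S(0,\beta)S(0,\gamma)=0$, and $S(0,\beta)=0$ only when $\beta=0$.

The Jacobi identity of $A$ and (C2) give $[S(X,0),S(Y,0)]=S([X,Y],0)$. The first relation in (C1) gives $[S(X,0),S(0,\gamma)]=S(0,\mathcal L_X\gamma)$. Hence

$$
[S(X,\beta),S(Y,\gamma)]=S\big([X,Y],\ \mathcal L_X\gamma-\mathcal L_Y\beta\big). \tag{3}
$$

Finally, for an additive operator $N$ on $\Gamma(E)$, the Lemma with $k=1$ says

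$$
\pi N=0\ \text{ and }\ \langle Nf,f\rangle=0\ \text{ for all } f
\quad\Longleftrightarrow\quad
N=S(0,\beta)\ \text{ for some }\beta\in\Omega^2. \tag{4}
$$

### Step 2. Proof of (a)

Take any bilinear bracket on $\Gamma(E)$, and write $\operatorname{ad}_e=[\![e,\cdot]\!]$.

For fixed $e$, axioms (AV2) and (AV4) are conditions on the operator $\operatorname{ad}_e$. The operator $S(X,0)$ satisfies both: the first by definition, and the second by $[\mathcal L_X,\iota_Y]=\iota_{[X,Y]}$. So $\operatorname{ad}_e$ satisfies them exactly when $N=\operatorname{ad}_e-S(X,0)$ has $\pi N=0$ and is skew for the pairing. By (4), the two axioms are thus equivalent to

$$
\operatorname{ad}_e=S(X,B(e))
$$

for a map $B:\Gamma(E)\to\Omega^2$. This map is unique, and hence additive.

For such a bracket,

$$
[\![e,e]\!]-\tfrac12d\langle e,e\rangle
=\mathcal L_X\xi-\iota_XB(e)-d\iota_X\xi
=\iota_X\big(d\xi-B(e)\big).
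$$

By the Lemma with $k=2$, axiom (AV3) holds exactly when $B(e)-d\xi=\iota_XH$ for some $H\in\Omega^3$ independent of $e$. So (AV2)–(AV4) together are equivalent to

$$
\operatorname{ad}_e=S(X,\ d\xi+\iota_XH), \tag{5}
$$

which is (2). This proves both halves of (a).

### Step 3. The commutator

Work in $E_H$, with $H$ not assumed closed. Let $\delta=S(X,\beta)$ be arbitrary, so that $\delta f=[X,Y]+\mathcal L_X\eta-\iota_Y\beta$. By (5) and (3),

$$
\begin{aligned}
\operatorname{ad}_{\delta f}&=S\big([X,Y],\ \ d\mathcal L_X\eta-d\iota_Y\beta+\iota_{[X,Y]}H\big),\\
[\delta,\operatorname{ad}_f]&=S\big([X,Y],\ \ \mathcal L_Xd\eta-\mathcal L_Y\beta+\mathcal L_X\iota_YH\big).
\end{aligned}
$$

Subtract term by term. By the Cartan relations, the three differences are $0$, $\iota_Yd\beta$ and $-\iota_Y\mathcal L_XH$. Therefore

$$
\boxed{\ \operatorname{ad}_{\delta f}-[\delta,\operatorname{ad}_f]=S\big(0,\ \iota_Y(d\beta-\mathcal L_XH)\big).\ } \tag{$\star$}
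$$

### Step 4. Proof of (b)

Axiom (AV1) says that the left side of $(\star)$ vanishes whenever $\delta=\operatorname{ad}_e$. By (5) we may then take $\beta=d\xi+\iota_XH$, which gives

$$
d\beta-\mathcal L_XH=-\iota_XdH.
$$

So (AV1) holds if and only if $\iota_Y\iota_XdH=0$ for all $X,Y$, that is, $dH=0$.

### Step 5. Proof of (c)

A bundle map $F:E\to E$ with $\pi F=\pi$ has the form $F=1+\delta$ with $\pi\delta=0$. Then

$$
\langle Ff,Ff\rangle=\langle f,f\rangle+2\langle\delta f,f\rangle.
$$

By (4), $F$ preserves the pairing exactly when $\delta=S(0,\beta)$ for some $\beta\in\Omega^2$. For every $\beta$, this $F$ is a bundle map with $Fj=j$ and inverse $1-\delta$.

Let $\operatorname{ad}$ and $\operatorname{ad}'$ belong to $E_H$ and $E_{H'}$. The map $F$ preserves brackets exactly when $\operatorname{ad}'_{Ff}\circ F=F\circ\operatorname{ad}_f$ for all $f$. By (5),

$$
\operatorname{ad}'_{Ff}=\operatorname{ad}_f+\operatorname{ad}_{\delta f}+S\big(0,\iota_Y(H'-H)\big).
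$$

The last two terms have the form $S(0,\cdot)$, so they vanish on the image of $\delta$. Using $(\star)$ with $X=0$, we get

$$
\begin{aligned}
\operatorname{ad}'_{Ff}\circ F-F\circ\operatorname{ad}_f
&=\operatorname{ad}_{\delta f}-[\delta,\operatorname{ad}_f]+S\big(0,\iota_Y(H'-H)\big)\\
&=S\big(0,\ \iota_Y(d\beta+H'-H)\big).
\end{aligned}
$$

This vanishes for all $f$ if and only if $H'=H-d\beta$, which proves (c).

### Conclusion

By (a) and (b), the $AV$-Courant algebroids are, up to isomorphism, exactly the $E_H$ with $dH=0$. By (c), two of these are isomorphic exactly when their 3-forms are cohomologous. So $[H]\mapsto[E_H]$ is well defined and bijective. ∎

**Remark.** Apart from the choice of splitting at the start of Step 1, the argument does not depend on $\xi$ having degree one. Fix $p\geq 1$, take $\xi,\beta,H$ of degrees $p,p+1,p+2$, and use the Lemma with $k=p$ and $k=p+1$. The same lines show that brackets satisfying (AV1)–(AV4) on $A\oplus(V\otimes\wedge^pA^*)$, with the $\Omega^{p-1}$-valued pairing (1), are classified up to isomorphism by $H^{p+2}(A,V)$.

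## Appendix. The Cartan relations

For completeness, here is the standard derivation of (C2) from (C1).

Let $P$ be a linear operator of degree $m\ge0$ on $\Omega^\bullet$ with $\iota_ZP=\pm P\iota_Z$ for all $Z$. If $P$ vanishes on $\Omega^0$, then $P=0$ by induction on degree, because a form of positive degree is determined by its contractions. When $m>0$, vanishing on $\Omega^0$ is automatic. Apply this three times.

1. The operator $P=[\mathcal L_X,\mathcal L_Y]-\mathcal L_{[X,Y]}$ vanishes on $\Omega^0$ because $V$ is a module. It commutes with $\iota_Z$ by (C1) and the Jacobi identity of $A$.
2. The operator $P=[\mathcal L_X,d]$ satisfies $P\iota_Z+\iota_ZP=[\mathcal L_X,\mathcal L_Z]-\mathcal L_{[X,Z]}=0$.
3. The operator $P=d^2$ satisfies $P\iota_Z-\iota_ZP=[d,\mathcal L_Z]=0$.

## References

- [B] D. Baraglia, *Conformal Courant algebroids and orientifold T-duality*, arXiv:1109.0875.
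- [BC] P. Bressler and A. Chervov, *Courant algebroids*, arXiv:hep-th/0212195.
- [BCG] H. Bursztyn, G. R. Cavalcanti and M. Gualtieri, *Reduction of Courant algebroids and generalized complex structures*, arXiv:math/0509640.
- [G] M. Gualtieri, *Generalized complex geometry*, arXiv:math/0703298.
- [GS] M. Garcia-Fernandez and J. Streets, *Generalized Ricci Flow*, arXiv:2008.07004.
- [H] N. Hitchin, *Lectures on generalized geometry*, arXiv:1008.0973.
- [K] Y. Kosmann-Schwarzbach, *Derived brackets*, arXiv:math/0312524.
- [LB] D. Li-Bland, *AV-Courant algebroids and generalized CR structures*, arXiv:0811.4470.
- [R] D. Roytenberg, *Courant algebroids, derived brackets and even symplectic supermanifolds*, arXiv:math/9910078.
- [S] P. Ševera, *Letters to Alan Weinstein about Courant algebroids* (1998–2000), arXiv:1707.00265.
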